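\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{corollarystar}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
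\newcommand{\sV}{\mathscr{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\sEnd}{\mathscr{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Prym}{Prym}

\title{Prym varieties are Fano visitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of the Prym variety of any double cover of smooth complex projective curves embeds into the derived category of a smooth Fano variety. This answers Bondal's Fano visitor question for Prym varieties. As applications, the following are Fano visitors: (i) every principally polarized abelian fourfold, (ii) a general principally polarized abelian fivefold, and (iii) the intermediate Jacobian of every smooth cubic threefold. The Fano varieties are built from moduli spaces of rank two bundles with a Hermitian form.
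\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $Z$ is a \emph{Fano visitor} if there is a smooth Fano variety $X$ and a fully faithful exact functor $D^b(Z)\to D^b(X)$. One then calls $X$ a \emph{Fano host} of $Z$. In 2011 Bondal asked whether every smooth projective variety has a Fano host, see \cite[Question 1.1]{BBF}.

\subsection{Fano hosts of Prym varieties}
Lee and Moon \cite{LM} show that Jacobians of curves are Fano visitors. They deduce the same for principally polarized abelian varieties of dimension at most three, and they ask whether it holds for every abelian variety \cite[\S 1.4]{LM}. From dimension four on, a general principally polarized abelian variety is not a Jacobian, so their theorem does not apply to it.

We settle the question for Prym varieties. Let $\pi\colon \tC\to C$ be a morphism of degree two between smooth connected projective curves. Its \emph{Prym variety} $\Prym(\tC/C)$ is the identity component of the kernel of the norm map $\Nm\colon \Pic^0(\tC)\to \Pic^0(C)$, see \cite{Mum}.

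\begin{theoremstar}[Thm.~\ref{thm:main}]
For every double cover $\pi\colon\tC\to C$, \'etale or ramified, $\Prym(\tC/C)$ is a Fano visitor.
\end{theoremstar}

No generality assumption is made on the cover. The host is constructed in two steps.

First we consider the moduli space $M$ of rank two bundles on $\tC$ with fixed determinant and a possibly degenerate Hermitian form. The determinant of the form is a morphism $h\colon M\to B$ to a vector space. We show that $M$ is smooth, that $h$ is proper, and that $\omega_M^{-1}$ is ample. Diagonal forms give a closed subvariety $\Prym(\tC/C)\times B\subset M$ (Thm.~\ref{thm:pairs}).

The space $M$ is not compact. In the second step we add variables $s=(s_1,\dots,s_n)$, choose a general quadratic map $q\colon \Aff^n\to B$, and set
\[
X=\{(m,s)\mid h(m)=q(s),\ s\neq 0\}/\Gm,
\]
where $\Gm$ scales the form and the new variables. For large $n$ this is smooth and projective with ample anticanonical bundle. It contains $\Prym(\tC/C)\times\PP^{n-1}$ with the normal bundle of a standard flipping locus, and this gives the embedding of derived categories (Thm.~\ref{thm:criterion}).

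\subsection{Applications to abelian varieties of small dimension}
Combining the theorem with known results on the Prym map, notably Izadi's theorem in dimension four \cite{Iza1}, we obtain:

\begin{corollarystar}[Cor.~\ref{cor:ppav}, Cor.~\ref{cor:cubic}]
The following are Fano visitors:
\begin{enumerate}
\item every principally polarized abelian variety of dimension at most four;
\item every principally polarized abelian fivefold in a dense open subset of the moduli space $\mathcal A_5$;
\item the intermediate Jacobian of every smooth cubic threefold.
\end{enumerate}
\end{corollarystar}

We do not answer the question of Lee and Moon for all abelian varieties. Rmk.~\ref{rmk:limits} lists some cases that are not covered.

\subsection{Related works}
Known Fano visitors include complete intersections \cite{KKLL}, curves \cite{Nar,FK}, general Enriques surfaces \cite{Kuz}, Fano varieties of lines on cubic hypersurfaces \cite{BFR}, and K3 surfaces of Picard rank one and genus $g\not\equiv 3 \pmod 4$ \cite{Ara}. The closest result to ours is that of Lee and Moon \cite{LM}. Their hosts are moduli spaces of bundles of large rank, and they reach the Jacobian through a symmetric power of the curve. Kiem and Lee \cite{KL} had earlier found orbifold hosts for Jacobians.

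The idea of adding variables until the anticanonical bundle becomes ample comes from the use of Cayley's trick by Kiem, Kim, Lee and Lee \cite{KKLL}. The embedding attached to a flipping locus goes back to Bondal and Orlov \cite{BO}, and flips are used to produce Fano hosts in \cite{BFR,Ara}. Our study of $M$ is modelled on the theory of Higgs bundles of Hitchin \cite{Hit}, Nitsure \cite{Nit} and Simpson \cite{Sim}. The map $h$ plays the role of the Hitchin map, and the diagonal forms play the role of the Hitchin section. The analogous moduli spaces for symmetric forms on a single curve are studied by Gothen and Oliveira \cite{GO}.

\subsection{Conventions}
We work over $\CC$, and $D^b(X)$ is the bounded derived category of coherent sheaves on $X$. A Fano variety is smooth, connected and projective. A representation of $\Gm$ has \emph{weight} $w$ if $t$ acts by $t^w$. We let $\Gm$ act on $\Aff^n$ with weight one. The trivial line bundle on $\Aff^n\setminus 0$ whose fibre has weight $w$ then descends to $\sO_{\PP^{n-1}}(w)$. We write $\sO(w)$ also for its pullback to any variety over $\PP^{n-1}$.

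\section{Preparation: flipping loci and Fano fibrations}

\subsection{Flipping loci}
We use the criterion of Bondal and Orlov \cite[Thm.~1.1]{BO}. It says that a Fourier--Mukai functor $\Psi\colon D^b(Z)\to D^b(X)$ between smooth projective varieties is fully faithful if and only if, for all closed points $z,z'\in Z$, we have $\Hom(\Psi\sO_z,\Psi\sO_z)=\CC$, and $\Ext^k(\Psi\sO_z,\Psi\sO_{z'})=0$ unless $z=z'$ and $0\le k\le\dim Z$. The following consequence is standard.

\begin{lemma}\label{lem:flip}
Let $Z$ and $X$ be smooth connected projective varieties, and let $j\colon Z\times\PP^{n-1}\hookrightarrow X$ be a closed immersion of codimension $c<n$. Suppose that its normal bundle restricts to $\sO(-1)^{\oplus c}$ on every fibre of the projection $p\colon Z\times \PP^{n-1}\to Z$. Then $j_*p^*\colon D^b(Z)\to D^b(X)$ is fully faithful.
\end{lemma}

\begin{proof}
The functor sends $\sO_z$ to the structure sheaf of $P_z=p^{-1}(z)$. For distinct points these sheaves have disjoint supports. The normal bundle of $P_z$ in $X$ is an extension of $\sO(-1)^{\oplus c}$ by $T_zZ\otimes\sO$. The line bundles $\sO(-i)$ on $\PP^{n-1}$ have no cohomology for $1\le i\le c$. Hence $H^a(P_z,\bigwedge^b N_{P_z/X})$ is $\bigwedge^bT_zZ$ for $a=0$, and it vanishes for $a>0$. The local-to-global spectral sequence gives $\Ext^k_X(\sO_{P_z},\sO_{P_z})\cong\bigwedge^kT_zZ$, so the criterion applies.
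\end{proof}

\subsection{From Fano fibrations to Fano hosts}

\begin{theorem}\label{thm:criterion}
Let $M$ be a smooth connected quasi-projective variety with an action of $\Gm$. Let $B$ be a finite-dimensional representation of $\Gm$ of weight $w>0$, and let $Z$ be a smooth connected projective variety with the trivial action. Assume that:
\begin{enumerate}
\item there is an equivariant proper morphism $h\colon M\to B$;
\item $\omega_M^{-1}$ is ample;
\item there is an equivariant closed immersion $\iota\colon Z\times B\hookrightarrow M$ with $h\circ\iota=\pr_B$, whose normal space at every point of $Z\times\{0\}$ has weight $-1$.
\end{enumerate}
Then $Z$ is a Fano visitor.
\end{theorem}

\begin{proof}
For $n\ge 1$, set
\[
\cM=\big(M\times(\Aff^n\setminus 0)\big)/\Gm .
\]
This is a bundle over $\PP^{n-1}$ with fibre $M$. Over the chart $\{s_l\ne0\}$ it is trivialized by setting $s_l=1$. Let $q\colon \Aff^n\to B$ be a homogeneous polynomial map of degree $w$. The equivariant map $(m,s)\mapsto h(m)-q(s)$ descends to a section of $B\otimes\sO(w)$ on $\cM$. Let $X\subset\cM$ be its zero scheme. Over each chart $X$ is a base change of $h$, so $X$ is proper.

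\smallskip\noindent\emph{Smoothness.}
Let $\Sigma$ be the vector space of all maps $q$. Evaluation at any $s\neq0$ maps $\Sigma$ onto $B$. So the universal zero scheme in $\cM\times\Sigma$ is an affine space bundle over $\cM$, and it is smooth of codimension $\dim B$. By generic smoothness, for general $q$ the scheme $X$ is smooth of pure codimension $\dim B$ in $\cM$. We take such a $q$.

\smallskip\noindent\emph{Ampleness.}
The equivariant line bundle $\omega_M^{-1}$ descends to $\sL=\omega_{\cM/\PP^{n-1}}^{-1}$. By adjunction,
\begin{equation}\label{eq:adjunction}
\omega_X^{-1}\cong \big(\sL\otimes\sO(n-w\dim B)\big)|_X .
\end{equation}
Choose $k>0$ and sections $u_0,\dots,u_r$ of $\omega_M^{-k}$ that define an immersion $M\to\PP^r$. After replacing them by their homogeneous components, we may assume that
\[
u_i(t\cdot m)=t^{a_i}\,\big(t\cdot u_i(m)\big)
\]
for some integers $a_i$. Fix an integer $a$ larger than all the $a_i$. These choices do not depend on $n$.

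Each $u_i$ descends to a section of $\sL^k\otimes\sO(a_i)$. Multiplying it by all monomials in $s$ of degree $a-a_i$, we get sections of $\sL^k\otimes \sO(a)$. The open sets $\{u_is_l^{a-a_i}\neq0\}$ cover $\cM$. On such a set, in the trivialization $s_l=1$, the ratios of our sections include all the functions $s_{l'}$ and $u_{i'}/u_i$. So these sections define an immersion of $\cM$ into a projective space. Thus $X$ is projective and $\sL^k\otimes\sO(a)$ is ample on it. By \eqref{eq:adjunction}, $\omega_X^{-1}$ is ample as soon as
\begin{equation}\label{eq:bound}
k(n-w\dim B)\ge a .
\end{equation}

\smallskip\noindent\emph{The flipping locus.}
Let $c$ be the codimension of $\iota$, and let $\cZ\subset\cM$ be the smooth subvariety obtained from $\iota(Z\times B)\times(\Aff^n\setminus0)$. Inside $\cZ$, the equation of $X$ reads $b=q(s)$. So the scheme-theoretic intersection is
\[
E:=\cZ\cap X\cong Z\times\PP^{n-1}.
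\]
It is smooth of codimension $\dim B$ in $\cZ$. Hence the intersection is transversal, and $N_{E/X}=N_{\cZ/\cM}|_E$.

Since $w>0$, the graded Nakayama lemma shows that an equivariant vector bundle on $B$ is equivariantly isomorphic to the product of $B$ with its fibre at $0$. Apply this to the restriction of the normal bundle of $\iota$ to $\{z\}\times B$. By assumption (3) we find that $N_{E/X}$ restricts to $\sO(-1)^{\oplus c}$ on $\{z\}\times\PP^{n-1}$.

Now take $n>c$ satisfying \eqref{eq:bound}. The connected component of $X$ containing $E$ is a Fano variety. By Lem.~\ref{lem:flip} it is a host of $Z$.
\end{proof}

\section{Moduli of Hermitian pairs}\label{sec:pairs}

Let $\pi\colon\tC\to C$ be a double cover of smooth connected projective curves, of genera $\tg$ and $g$. In this section we assume $\tg\ge2$. Let $\sigma$ be the covering involution, and write $\pi_*\sO_{\tC}=\sO_C\oplus\eta$ for the decomposition into invariant and anti-invariant parts. For a line bundle $L$ on $\tC$ we have $\pi^*\Nm L\cong L\otimes\sigma^*L$, where $\sigma$ acts on the right-hand side by exchanging the factors.

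Fix a line bundle $\Lambda$ of degree $1$ on $\tC$ and a line bundle $N$ of degree $d\ge\tg$ on $C$. Put
\[
\sB=N^{2}\otimes(\Nm\Lambda)^{-1},\qquad B=H^0(C,\sB),\qquad \nu=\deg\sB=2d-1 .
\]
The assumption on $d$ says that
\begin{equation}\label{eq:nu}
\nu>2\tg-2 .
\end{equation}
For a vector bundle $F$ on $\tC$, let
\[
\sG_F=F^\vee\otimes\sigma^*F^\vee\otimes\pi^*N,\qquad \sH_F=(\pi_*\sG_F)^{\sigma},
\]
where $\sigma$ acts on $\sG_F$ by exchanging the first two factors. A \emph{Hermitian form} on $F$ is a section $\psi$ of $\sH_F$. It is a bilinear map $F\otimes\sigma^*F\to\pi^*N$. In a frame of $F$ over the preimage of a small open subset of $C$, it is given by a matrix $H$ with $\sigma^*H=H^{T}$.

\begin{definition}
A \emph{Hermitian pair} $(F,\psi)$ consists of a rank two bundle $F$ on $\tC$, equipped with an isomorphism $\delta\colon\det F\to\Lambda$, and a Hermitian form $\psi$ on $F$. The form may be degenerate or zero. Isomorphisms of pairs must respect both $\delta$ and $\psi$. A line subbundle $L\subset F$ is \emph{isotropic} if $\psi$ vanishes on $L\otimes\sigma^*L$. The pair is \emph{stable} if every isotropic line subbundle has degree $\le0$.
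\end{definition}

By means of $\delta$, the determinant of $\psi$ is a $\sigma$-invariant section of $\pi^*\sB$. We regard it as an element $\det\psi\in B$.

\begin{theorem}\label{thm:pairs}
Stable Hermitian pairs have a coarse moduli space $M$, which is a smooth connected quasi-projective variety. Let $\Gm$ act on $M$ by $t\cdot(F,\psi)=(F,t\psi)$, and on $B$ with weight two. Then:
\begin{enumerate}
\item the equivariant morphism $h\colon M\to B$, $(F,\psi)\mapsto\det\psi$, is proper;
\item $\omega_M^{-1}$ is ample;
\item for each connected component $Z$ of $\Nm^{-1}(N)\subset\Pic^d(\tC)$, there is an equivariant closed immersion $\iota\colon Z\times B\hookrightarrow M$ with $h\circ\iota=\pr_B$, whose normal space at every point of $Z\times\{0\}$ has weight $-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is where Hermitian pairs differ from Higgs bundles. Both moduli spaces contain, as a dense open subset, a vector bundle over the moduli space $S$ of stable bundles. For Higgs bundles this vector bundle has first Chern class $K_S$, so its total space has trivial canonical class. For Hermitian pairs the first Chern class is only $\frac12K_S$, see Lem.~\ref{lem:ample}.
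\end{remark}

The proof of the theorem occupies the rest of this section, except for part (1), which is proved in Appendix~\ref{sec:proper}.

\subsection{Construction}\label{sec:construction}
Put $\sK=\sigma^*\Lambda^{-1}\otimes\pi^*N$. The formula
\[
\psi(u,v)=(\sigma^*\delta)\big(\Phi(u)\wedge v\big)
\]
identifies $\sG_F$ with $\sHom(F,\sigma^*F\otimes\sK)$. We call $\Phi$ Hermitian if $\psi$ is. Rescaling $\delta$ only rescales the identification, so neither the induced action of $\sigma$ on $\sHom(F,\sigma^*F\otimes\sK)$ nor the Hermitian condition depends on $\delta$. A line subbundle $L$ is isotropic if and only if it is \emph{$\Phi$-invariant}, that is, $\Phi(L)\subset\sigma^*L\otimes\sK$.

Let $J$ be the invertible $\sO_{\tC}$-bimodule with $J\otimes F=\sigma^*(F\otimes\sK^{-1})$ for every sheaf $F$. A map $\Phi\colon F\to\sigma^*F\otimes\sK$ is the same as a map $J\otimes F\to F$. So a sheaf $F$ with such a map is the same as a module over the sheaf of algebras
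\[
\sT=\bigoplus_{i\ge0}\pi_*\big(J^{\otimes i}\big)
\]
on $C$. Filter $\sT$ by $\sT_0=\sO_C$ and $\sT_k=\bigoplus_{i\le k}\pi_*(J^{\otimes i})$ for $k\ge1$. The subalgebra $\sO_C$ is central, each $\sT_k$ is coherent, and $\sT_k=(\sT_1)^k$. Thus $\sT$ is a sheaf of rings of differential operators in the sense of \cite[\S2]{Sim}.

By \cite[Thm.~4.7]{Sim}, semistable $\sT$-modules with a given Hilbert polynomial have a quasi-projective moduli scheme. Its stable locus parametrizes isomorphism classes, and it carries \'etale locally a family that is universal up to twisting by line bundles from the base.

We take the Hilbert polynomial for which $F$ has rank two and degree one. The nonzero proper saturated submodules of a torsion-free module are then the $\Phi$-invariant line subbundles of $F$. So semistability and stability coincide, and both mean that all such subbundles have degree $\le0$. Let $M$ be the closed subscheme of Simpson's moduli scheme defined by the conditions that $\det F=\Lambda$ in $\Pic(\tC)$ and that $\Phi$ is Hermitian.

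In a family of such modules, $\delta$ exists locally on the base and is unique up to a unit. The automorphisms of a stable module are the scalars, and a scalar $\lambda$ changes $\delta$ by $\lambda^{2}$. Hence the stack of stable Hermitian pairs is a $\mu_2$-gerbe over $M$. In particular $M$ is its coarse moduli space, and the two have the same deformation theory.

\subsection{Smoothness}
As for Higgs bundles \cite{BR}, the deformations of $(F,\psi)$ are governed by a complex on $C$ in degrees $0$ and $1$:
\begin{equation}\label{eq:complex}
K^\bullet=\big[\pi_*\sEnd_0F\xrightarrow{\ \partial\ }\sH_F\big],\qquad
(\partial a)(u,v)=\psi(au,v)+\psi(u,(\sigma^*a)v).
\end{equation}
Here $\sEnd_0$ denotes the traceless endomorphisms. The tangent space to $M$ is $\HH^1(K^\bullet)$, and $M$ is smooth wherever $\HH^2(K^\bullet)=0$. Indeed, the stack of bundles with determinant $\Lambda$ is smooth. Locally on it, $R\Gamma(C,\sH_F)$ is represented by a map of vector bundles $V^0\to V^1$, and the Hermitian pairs form the zero scheme of this map in the total space of $V^0$. The cokernel of the differential of these equations is the cokernel of $H^1(\sEnd_0F)\to H^1(\sH_F)$, which is $\HH^2(K^\bullet)$.

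\begin{lemma}\label{lem:smooth}
If $(F,\psi)$ is stable, then $\HH^2(K^\bullet)=0$. Hence $M$ is smooth.
\end{lemma}

\begin{proof}
The complex $K^\bullet$ is the $\sigma$-invariant part of the direct image of the complex
\[
\big[\sEnd_0F\oplus\sigma^*\sEnd_0F\xrightarrow{\ \tilde\partial\ }\sG_F\big],\qquad
\tilde\partial(a,a')(u,v)=\psi(au,v)+\psi(u,a'v),
\]
on $\tC$. So it suffices to show that $H^1(\tC,\coker\tilde\partial)=0$.

Suppose that $\psi=0$. Then $F$ is a stable bundle and $\coker\tilde\partial=\sG_F$. The space $H^1(\sG_F)$ is dual to $\Hom(F^\vee\otimes\pi^*N,\ \sigma^*F\otimes\omega_{\tC})$. These two bundles are stable, of slopes $2d-\frac12$ and $2\tg-\frac32$. By \eqref{eq:nu} the first slope is larger, so the space vanishes.

Suppose that $\psi\ne0$, and let $Y\subset\tC$ be its divisor of zeros as a section of $\sG_F$. The determinant is a nondegenerate quadratic form on $\sG_F$ with values in $\pi^*\sB$. Its derivative at $\psi$ is therefore a surjection
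\[
\sG_F\longrightarrow\pi^*\sB(-Y).
\]
This surjection kills the image of $\tilde\partial$, because the determinant is invariant under $\mathrm{SL}_2\times\mathrm{SL}_2$. Every nonzero $2\times2$ matrix has a three-dimensional orbit under this group, so $\tilde\partial$ has generic rank three. It follows that $\coker\tilde\partial$, modulo its torsion, is $\pi^*\sB(-Y)$.

We claim that $\deg Y\le\nu$. If $\det\psi\neq0$, then $\det\psi$ is a section of $\pi^*\sB$ that vanishes on $2Y$. Since $\deg\pi^*\sB=2\nu$, the claim follows. If $\det\psi=0$, then the left kernel $L$ of $\psi$ is an isotropic line subbundle, and the right kernel is $\sigma^*L$. By stability, $Q=F/L$ has degree $\ge1$. The form $\psi$ is a nonzero section of the line subbundle $Q^{-1}\otimes\sigma^*Q^{-1}\otimes\pi^*N$ of $\sG_F$. So $\deg Y=2d-2\deg Q<\nu$, and the claim holds again.

We conclude that $\deg\pi^*\sB(-Y)\ge\nu>2\tg-2$. This gives the required vanishing.
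\end{proof}

\subsection{Fixed points}
Let $S$ be the moduli space of stable rank two bundles on $\tC$ with determinant $\Lambda$. It is a Fano variety of dimension $3\tg-3$ with $\Pic S\cong\ZZ$, and there is a universal bundle $\sF$ on $\tC\times S$, see \cite{Ram}. By \S\ref{sec:construction}, the bundle
\[
\sG=\sHom(\sF,\sigma^*\sF\otimes\sK)
\]
carries an action of $\sigma$. Put $\sH=(\pi_*\sG)^\sigma$, a vector bundle on $C\times S$. The case $\psi=0$ of Lem.~\ref{lem:smooth} shows that $R^1\pr_{S*}\sH=0$. Hence $\sV=\pr_{S*}\sH$ is a vector bundle whose formation commutes with base change. Its total space is the $\Gm$-invariant open subset
\[
U=\{(F,\psi)\in M\mid F\text{ is a stable bundle}\}.
\]

\begin{lemma}\label{lem:fixed}
Let $(F,\psi)\in M\setminus U$ be a fixed point of $\Gm$. Then $F=Q\oplus L$ for line bundles $Q$ and $L$ with $\deg Q\ge1$, and $\psi=u\oplus0$ for a nonzero Hermitian form $u$ on $Q$. The tangent space to $M$ at this point is $\bigoplus_{w=-1}^{2}\HH^1(K_w^\bullet)$, where $\HH^1(K_w^\bullet)$ has weight $w$ and
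\begin{align*}
K_{-1}^\bullet&=\big[\pi_*(Q^{-1}\otimes L)\longrightarrow 0\big],\\
K_{0}^\bullet&=\big[\pi_*\sO_{\tC}\longrightarrow N\otimes(\Nm Q)^{-1}\big], && a\mapsto (a+\sigma^*a)\,u,\\
K_{1}^\bullet&=\big[\pi_*(L^{-1}\otimes Q)\longrightarrow\pi_*(L^{-1}\otimes\sigma^*Q^{-1}\otimes\pi^*N)\big], && a\mapsto a\,u,\\
K_{2}^\bullet&=\big[0\longrightarrow N\otimes(\Nm L)^{-1}\big].
\end{align*}
\end{lemma}

\begin{proof}
Since the bundle $F$ is not stable, we have $\psi\ne0$. Since the point is fixed and $h$ is equivariant, we have $\det\psi=0$. As before, let $L$ be the kernel of $\psi$ and let $Q=F/L$. Then $\deg Q\geq1$, and $\psi$ comes from a nonzero form $u$ on $Q$.

Choose $t\neq1$ and an isomorphism $(F,t\psi)\to(F,\psi)$. It preserves $L$ and has determinant one. So it acts on $Q$ by a scalar $\lambda$ with $\lambda^2=t$, and on $L$ by $\lambda^{-1}$. These eigenvalues are distinct, and therefore $F=Q\oplus L$.

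For any $\lambda$, let $g_\lambda$ be the automorphism of $F$ that acts by $\lambda$ on $Q$ and by $\lambda^{-1}$ on $L$. It is an isomorphism $(F,\lambda^2\psi)\to(F,\psi)$. So the action of $t=\lambda^2$ on the tangent space is induced by the following automorphism of the complex \eqref{eq:complex}:
\[
a\longmapsto g_\lambda\, a\, g_\lambda^{-1},\qquad
\psi'\longmapsto t\,\psi'(g_\lambda^{-1}\,\cdot\,,\ g_\lambda^{-1}\,\cdot\,).
\]
In $\sEnd_0F$, the maps $Q\to L$ have weight $-1$, the diagonal endomorphisms have weight $0$, and the maps $L\to Q$ have weight $1$. A Hermitian form on $F$ is determined by its restrictions to $Q\otimes\sigma^*Q$, to $L\otimes\sigma^*Q$ and to $L\otimes\sigma^*L$. The first and the last are Hermitian, the second is arbitrary, and their weights are $0$, $1$ and $2$. This gives the four complexes.
\end{proof}

\begin{lemma}\label{lem:codim}
The complement $M\setminus U$ has codimension at least two at each of its points. In particular, $M$ is connected.
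\end{lemma}

\begin{proof}
The map $h$ is proper by Lem.~\ref{lem:proper}, and $B$ has positive weight. Hence $\lim_{t\to0}t\cdot m$ exists for every $m\in M$. If $m$ lies in the closed invariant subset $M\setminus U$, so does its limit. The fixed locus of $U$ is the zero section $S$, which is a connected component of $M^{\Gm}$. So $M\setminus U$ is contained in the union of the attracting sets of the finitely many other components.

By the theorem of Bia{\l}ynicki-Birula \cite[Thm.~4.1]{BB}, the attracting set of a fixed component in a smooth quasi-projective variety is locally closed, and its codimension is the dimension of the negative part of the tangent space along that component. By Lem.~\ref{lem:fixed}, this dimension is
\[
h^1(\tC,Q^{-1}\otimes L)=(\tg-1)+(2\deg Q-1)\ge\tg\ge2 .
\]
In particular the connected open subset $U$ is dense.
\end{proof}

\subsection{The anticanonical bundle}

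\begin{lemma}\label{lem:ample}
We have $c_1(\sV)=\frac12K_S$ in $H^2(S,\QQ)$, and $\omega_M^{-1}$ is ample.
\end{lemma}

\begin{proof}
For a coherent sheaf $\sE$ on $\tC\times S$ or on $C\times S$, put $\ell(\sE)=c_1(R\pr_{S*}\sE)\in H^2(S,\QQ)$. Thus $c_1(\sV)=\ell(\sH)$. Since $T_S=R^1\pr_{S*}\sEnd\,\sF$ and $\pr_{S*}\sEnd\,\sF=\sO_S$, we also have $\ell(\sEnd\,\sF)=K_S$.

Write $\ch(\sF)=e^{c_1(\sF)/2}(2+\Delta+\cdots)$, where $\Delta\in H^4(\tC\times S,\QQ)$ and the dots stand for terms of higher degree. The line bundle $\det\sF$ is the exterior product of $\Lambda$ with a line bundle on $S$, so $\sigma^*c_1(\sF)=c_1(\sF)$. Hence
\[
\ch(\sEnd\,\sF)=4+4\Delta+\cdots,\qquad
\ch(\sG)=e^{c_1(\sK)}\,(4+2\Delta+2\sigma^*\Delta+\cdots).
\]
Both $c_1(\sK)$ and the relative Todd class are pulled back from the curve $\tC$. So the Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{eq:GRR}
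\ell(\sG)=\pr_{S*}(2\Delta+2\sigma^*\Delta)=\pr_{S*}(4\Delta)=\ell(\sEnd\,\sF)=K_S .
\end{equation}

The natural map $\pi^*\sH\to\sG$ is injective. Its cokernel is the direct sum, over the ramification points $x$ of $\pi$, of the $(-1)$-eigenbundles of $\sigma$ on $\sG|_{\{x\}\times S}$. Such an eigenbundle consists of the alternating forms. These correspond to the scalar endomorphisms of $\sF|_{\{x\}\times S}$, so the eigenbundle is a trivial line bundle on $S$. Therefore
\[
\ell(\sG)=\ell(\pi^*\sH)=\ell(\sH)+\ell(\sH\otimes\eta)=2\,\ell(\sH)+(\deg\eta)\,c_1\big(\sH|_{\{y\}\times S}\big)
\]
for any point $y\in C$. Take $y=\pi(x)$ with $x\ne\sigma x$. Then
\[
\sH|_{\{y\}\times S}\cong\sHom\big(\sF|_{\{x\}\times S},\,\sF|_{\{\sigma x\}\times S}\big),
\]
and this bundle has $c_1=0$. Together with \eqref{eq:GRR}, this gives $c_1(\sV)=\frac12K_S$.

The zero section $S\subset U\subset M$ has normal bundle $\sV$. Hence
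\[
c_1(\omega_M^{-1})|_S=-K_S+c_1(\sV)=-\tfrac12K_S,
\]
which is an ample class. By Lem.~\ref{lem:smooth} and Lem.~\ref{lem:codim}, restriction gives isomorphisms $\Pic M\cong\Pic U\cong\Pic S\cong\ZZ$. Since $M$ is quasi-projective, it has an ample line bundle $A$. Both $A$ and $\omega_M^{-1}$ restrict to positive multiples of the ample generator of $\Pic S$. So they have a common positive power, and $\omega_M^{-1}$ is ample.
\end{proof}

\subsection{Diagonal forms}
Let $Z$ be a connected component of $\Nm^{-1}(N)\subset\Pic^d(\tC)$. It is smooth and projective of dimension $\tg-g$. For $Q\in Z$, put $L=\Lambda\otimes Q^{-1}$ and choose an isomorphism $u\colon\Nm Q\to N$. This is a nowhere vanishing Hermitian form on $Q$. For $b\in B$, the quotient $b/u$ is a section of
\[
\sB\otimes\Nm Q\otimes N^{-1}=N\otimes(\Nm L)^{-1},
\]
so it is a Hermitian form on $L$. We define
\begin{equation}\label{eq:iota}
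\iota(Q,b)=\big(Q\oplus L,\ u\oplus (b/u)\big),
\end{equation}
with the obvious isomorphism $\det(Q\oplus L)\cong\Lambda$.

\begin{lemma}\label{lem:section}
Formula \eqref{eq:iota} defines an equivariant closed immersion $\iota\colon Z\times B\to M$ with $h\circ\iota=\pr_B$. Its normal space at $(Q,0)$ is $H^1(\tC,Q^{-2}\otimes\Lambda)$, with weight $-1$.
\end{lemma}

\begin{proof}
Since $\deg L=1-d<0$, the only line subbundle of $Q\oplus L$ of positive degree is $Q$. It is not isotropic, so the pair \eqref{eq:iota} is stable. The automorphisms $g_\lambda$ show that its isomorphism class does not depend on the choice of $u$. Using a Poincar\'e bundle, we can choose $u$ algebraically over the members of an open cover of $Z$. The resulting morphisms agree on overlaps and glue to $\iota$.

Clearly $h\circ\iota=\pr_B$. The identity
\[
t\,\big(u\oplus (b/u)\big)=tu\oplus\big(t^2b/(tu)\big)
\]
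shows that $\iota$ is equivariant. It is proper, because $\pr_B$ is proper and $h$ is separated. It is injective, because $b$ is the determinant of the form and $Q$ is the unique line subbundle of positive degree.

We now apply Lem.~\ref{lem:fixed} at the point $\iota(Q,0)$. Since $u$ vanishes nowhere, $K_1^\bullet$ is acyclic, and the differential of $K_0^\bullet$ is surjective with kernel $\eta$. So the weight spaces of the tangent space to $M$ are
\[
T_{-1}=H^1(\tC,Q^{-2}\otimes\Lambda),\qquad T_0=H^1(C,\eta),\qquad T_1=0,\qquad T_2\cong B .
\]
By equivariance, $d\iota$ maps $T_QZ$ to $T_0$ and $B$ to $T_2$. It is injective on $B$ because $h\circ\iota=\pr_B$. A vector in $T_QZ\subset H^1(\sO_{\tC})$ deforms the underlying bundle through the split injection $\sO_{\tC}\to\sEnd_0(Q\oplus L)$, $a\mapsto\mathrm{diag}(a,-a)$. So $d\iota$ is injective on $T_QZ$ as well. As $\dim T_0=\tg-g$, it is an isomorphism onto $T_0\oplus T_2$, with cokernel $T_{-1}$.

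The locus where $d\iota$ is not injective is closed and $\Gm$-invariant, and it does not meet $Z\times\{0\}$. It is therefore empty. Thus $\iota$ is proper, injective and unramified, so it is a closed immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The quasi-projective scheme $M$ was constructed in \S\ref{sec:construction}. It is smooth by Lem.~\ref{lem:smooth} and connected by Lem.~\ref{lem:codim}. Parts (1), (2) and (3) are Lem.~\ref{lem:proper}, Lem.~\ref{lem:ample} and Lem.~\ref{lem:section}.
\end{proof}

\section{Fano hosts of abelian varieties}

\begin{theorem}\label{thm:main}
Let $\pi\colon\tC\to C$ be a double cover of smooth connected projective curves. Then there is a Fano variety $X$ and a fully faithful functor
\[
D^b\big(\Prym(\tC/C)\big)\longrightarrow D^b(X).
\]
\end{theorem}

\begin{proof}
If $\tg\le1$, the Prym variety is a point or a plane cubic. A point is hosted by $\PP^1$, and a plane cubic is a Fano visitor by \cite{KKLL}.

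Suppose that $\tg\ge2$, and choose $\Lambda$ and $N$ as in \S\ref{sec:pairs}. The norm map $\Pic^d(\tC)\to\Pic^d(C)$ is surjective, and any connected component $Z$ of $\Nm^{-1}(N)$ is a translate of $\Prym(\tC/C)$. By Thm.~\ref{thm:pairs}, the hypotheses of Thm.~\ref{thm:criterion} hold with $w=2$. Hence $Z$ is a Fano visitor.
\end{proof}

\subsection{Principally polarized abelian varieties}

\begin{corollary}\label{cor:ppav}
\begin{enumerate}
\item Every principally polarized abelian variety of dimension at most four is a Fano visitor.
\item There is a dense open subset of $\mathcal A_5$ all of whose members are Fano visitors.
\end{enumerate}
\end{corollary}

\begin{proof}
Jacobians of smooth curves are Fano visitors, by \cite[Thm.~B]{LM} in genus at least two and by \cite{KKLL} in genus one. A product of Fano visitors is a Fano visitor \cite[Cor.~6.4]{KL}. This covers the closure of the Jacobian locus, whose points are products of Jacobians. In dimension at most three, this closure is the whole moduli space.

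Izadi proved that every principally polarized abelian fourfold outside the closure of the Jacobian locus is the Prym variety of an \'etale double cover of a \emph{smooth} curve of genus five. This is \cite[Thm.~3.3]{Iza1}, in the form recalled in the introduction of \cite{Iza2}. So (1) follows from Thm.~\ref{thm:main}.

By Wirtinger's theorem (see \cite{Bea1}), the Prym map from the moduli space of connected \'etale double covers of smooth curves of genus six to $\mathcal A_5$ is dominant. Its image contains a dense open subset, so (2) also follows from Thm.~\ref{thm:main}.
\end{proof}

\subsection{Intermediate Jacobians}

\begin{corollary}\label{cor:cubic}
The intermediate Jacobian of every smooth cubic threefold is a Fano visitor.
\end{corollary}

\begin{proof}
Projection from a general line on the cubic gives a conic bundle over $\PP^2$ whose discriminant is a smooth quintic. The components of the singular fibres define a connected \'etale double cover of the quintic. By a theorem of Mumford, its Prym variety is the intermediate Jacobian, see \cite[Appendix C]{CG} and \cite{Bea2}. Now apply Thm.~\ref{thm:main}.
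\end{proof}

\begin{remark}\label{rmk:limits}
Our proof needs the curves to be smooth. It does not treat Beauville's generalized Prym varieties of nodal covers \cite{Bea1}, and this is why Cor.~\ref{cor:ppav}(2) is stated only on an open subset. It also does not treat general principally polarized abelian varieties of dimension at least six, or abelian surfaces with polarizations of arbitrary type. We do not know whether these are Fano visitors.
\end{remark}

\appendix
\section{Properness of the determinant map}\label{sec:proper}

We adapt the argument of Langton \cite{Lan}, as Nitsure \cite{Nit} did for Higgs bundles. Only the construction in \S\ref{sec:construction} is used.

\begin{lemma}\label{lem:proper}
The morphism $h\colon M\to B$ is proper.
\end{lemma}

\begin{proof}
We first show that a Hermitian pair satisfies
\begin{equation}\label{eq:square}
\sigma^*\Phi\circ\Phi=-\det\psi
\end{equation}
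as maps $F\to F\otimes\pi^*\sB$. In a local frame, let $H$ be the matrix of $\psi$, and let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\Phi=\epsilon H^T$ and $\sigma^*\Phi=\epsilon H$. Since $H\epsilon H^T=(\det H)\,\epsilon$ and $\epsilon^2=-1$, this gives \eqref{eq:square}.

As $M$ is quasi-projective, it suffices to check the existence part of the valuative criterion. Let $R=\CC[[\tau]]$, with fraction field $K$. Consider a $K$-point of $M$ whose image in $B$ extends over $R$. After a finite extension of $K$, it is given by a stable Hermitian pair $(F_K,\psi)$ with $\det\psi\in B\otimes R$. Let $\Phi$ be the corresponding map.

Choose a coherent subsheaf $F_0\subset F_K$ on $\tC_R$ that extends $F_K$. Let $F_1$ be the sum of $F_0$ and the image of $J\otimes F_0\to F_K$. By \eqref{eq:square}, $J^{\otimes2}$ maps $F_0$ into itself. So $F_1$ is $\Phi$-invariant, and so is its reflexive hull $F$. The sheaf $F$ is locally free, because $\tC_R$ is a regular surface.

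For any $\Phi$-invariant locally free extension $F$, we have $\det F\cong\Lambda$ on $\tC_R$, since the special fibre is an irreducible principal divisor. The map $\Phi$ is Hermitian on $\tC_R$, since it is so over $K$. It therefore suffices to find such an extension whose special fibre $\overline F$ is stable.

Suppose that $\overline F$ has a $\Phi$-invariant line subbundle $L$ of positive degree. Let $Q=\overline F/L$, so that $\deg Q\le0$. Then $F'=\ker(F\to Q)$ is again a $\Phi$-invariant locally free extension, and there is an exact sequence
\[
0\to Q\to\overline{F'}\to L\to0 .
\]
If $\overline{F'}$ has a $\Phi$-invariant line subbundle $L'$ of positive degree, then the map $L'\to L$ is nonzero. In that case we repeat the construction.

Assume that this process never stops. We obtain bundles $F=F^{(0)}\supset F^{(1)}\supset\cdots$ and nonzero maps $L^{(i+1)}\to L^{(i)}$. The degrees of the $L^{(i)}$ are positive and non-increasing. After discarding finitely many steps, we may assume that all these maps are isomorphisms. Then for each $i\geq1$ the image of $F^{(i)}$ in $\overline F$ is $L$, and $\det F^{(i)}=\tau^i\det F$. So locally there is a frame $e_1,e_2$ of $F$ such that $e_1,\tau^ie_2$ is a frame of $F^{(i)}$. Hence $F/F^{(i)}$ is a line bundle on $\tC\times\Spec R/\tau^i$ that extends $Q$.

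Consider the closed subscheme of the relative Quot scheme of $F$ that parametrizes quotients with the Hilbert polynomial of $Q$ and with $\Phi$-invariant kernel. It is of finite type over $R$, and it has a point with values in the $R$-algebra $R/\tau^i$ for every $i$. So $\tau$ is not nilpotent on it, and its generic fibre is nonempty. This gives a $\Phi$-invariant line subbundle of positive degree over an extension of $K$, which contradicts the stability of $(F_K,\psi)$. The process therefore stops, at an extension with stable special fibre.
\end{proof}

\end{document}
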